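\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\titleformat{\section}[block]{\bfseries\boldmath\filcenter}{\thesection.}{5pt}{}
\titleformat{\subsection}[block]{\bfseries\boldmath}{\thesubsection.}{5pt}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bM}{{\bm M}}
\newcommand{\bD}{{\bm D}}
\newcommand{\bk}{{\bm\kappa}}
\newcommand{\bt}{{\bm\tau}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\cR}{\mathcal{R}}
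\newcommand{\cG}{\mathcal{G}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{\large\bf A SHORT PROOF THAT QUADRATIC BAND DEGENERACIES\\ SPLIT INTO DIRAC POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a real, $\Z^2$-periodic potential with the symmetries of the square, and suppose that two dispersion surfaces of $-\Delta+V$ touch quadratically over the corner $\bM$ of the Brillouin zone. Chaban and Weinstein proved that a typical small linear deformation of $V$ replaces this degeneracy by two tilted Dirac points. We give a short, self-contained proof of their theorem. The two bands are realized as the exact eigenvalues of one analytic $2\times2$ matrix which inherits the symmetries of the operator. A single Jacobian then yields both the existence of the new degeneracies and their conical shape. We also show that every small deformation leaves either one quadratic degeneracy or exactly two Dirac points near $\bM$.
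\end{abstract}

\section{Introduction}

The points at which two dispersion surfaces of a periodic operator meet control the propagation of wavepackets of nearby energy and quasimomentum, and the shape of the contact is largely dictated by symmetry. In honeycomb media the contact is conical, and one speaks of a {\it Dirac point} \cite{FW}. In media with the symmetries of the square, Keller, Marzuola, Osting and Weinstein \cite{KMOW} found {\it quadratic band degeneracies} over $\bM=[\pi,\pi]^\T$. Chaban and Weinstein \cite{CW} proved that these are unstable: when the period cell is slightly sheared or stretched along an axis, the quadratic degeneracy typically gives way to a pair of Dirac points.

{\it In this article we reprove the splitting theorem of \cite{CW}, with its analytic dependence on the deformation and its asymptotic expansions, using only a spectral projection, the symmetries of the square, and one application of the implicit function theorem. The statement is Theorem~\ref{thm:split}, and the whole proof is contained in Sections~\ref{sec:setup}--\ref{sec:pf-split}.}

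\subsection{Summary of results}

Write $\bk$ for the displacement of the quasimomentum from $\bM$ and $E_S$ for the degenerate energy. A deformation is described by a dilation parameter $\tau_0$ and an anisotropy parameter $\bt\in\R^2$. We project the two degenerate eigenstates onto the perturbed spectral subspace and orthonormalize them symmetrically. In this frame the operator is $E_S$ plus a matrix
\[
h=h_0I+h_1\sigma_1+h_2\sigma_2,
\]
where the $h_\ell$ are real analytic functions of $(\bk,\tau_0,\bt)$. The two bands are therefore
\[
E_\pm=E_S+h_0\pm\sqrt{h_1^2+h_2^2},
\]
with no error term. Symmetry fixes the form of the leading Taylor coefficients of $h$, and this gives the local description of the bands (Theorem~\ref{thm:surf}). Degeneracies are the zeros of the planar map $\bk\mapsto(h_1,h_2)$, and Dirac points are its nondegenerate zeros. After rescaling, the equation for a zero becomes a perturbation of $\xi^2=\zeta$ in $\C$. Its two simple roots persist, and are the two Dirac points (Theorem~\ref{thm:split}).

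Two complements are not needed for that proof. Theorem~\ref{thm:count} counts the degeneracies for all small deformations. Appendix~\ref{apx} shows that the condition on the direction of $\bt$ in Theorem~\ref{thm:split}, which is used in the proof in \cite{CW} but is missing from the statement there, cannot be removed.

\subsection{Relation to previous work and further discussion}

The proof in \cite{CW} starts from a Schur complement, a matrix which depends nonlinearly on the unknown energy. The bands are recovered from its determinant by Rouch\'e's theorem and contour integrals for the power sums of the roots. The degeneracies are found from three equations in energy and quasimomentum. To show that they are conical, the perturbed eigenstates are expanded and a second Schur complement is formed about each new point. Lyman and Weinstein \cite{LW} follow a similar two-stage scheme for Weyl points. Our matrix does not involve the energy, and remains valid near the new degeneracies. This removes the root analysis, the expansion of the new eigenstates and the second reduction. We keep from \cite{CW} the parametrization of deformations and the rescaling of $\bk$ by $\sqrt{|\bt|}$ before the implicit function theorem is applied.

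The tools are classical. Spectral projections are treated in Kato \cite{Kato}, and the symmetrically orthonormalized frame goes back to L\"owdin \cite{Low} and des Cloizeaux \cite{dC}. Huang, Li and Liu \cite{HLL} recently used an analytic frame of this kind to give a criterion for Dirac cones in honeycomb media; Lemma~\ref{lem:dirac} is a similar use of the Hellmann--Feynman formula. The form of the effective Hamiltonian, and the splitting itself, were predicted from symmetry by Chong, Wen and Solja\v{c}i\'c \cite{CWS}; see also \cite{SYFK}. Berkolaiko and Comech \cite{BC} used symmetry to simplify the honeycomb theory of \cite{FW}, and showed that a reflection confines a perturbed Dirac point to a line. Becker and Zworski \cite{BZ} studied the bifurcation of Dirac points at a quadratic crossing in a model of twisted bilayer graphene.

\subsection{Outline of article}

\begin{itemize}
\item Sections~\ref{sec:square} and \ref{sec:deform} give the definitions, and Section~\ref{sec:results} states the results.
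\item Section~\ref{sec:setup} constructs the matrix $h$ and establishes its properties.
\item Sections~\ref{sec:pf-surf}, \ref{sec:pf-split} and \ref{sec:pf-count} prove Theorems~\ref{thm:surf}, \ref{thm:split} and \ref{thm:count}, respectively.
\item Appendix~\ref{apx} contains an example concerning exceptional directions.
\end{itemize}

\subsection{Notation and conventions}

We use the Pauli matrices and the quarter turn
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma_2=\begin{bmatrix}0&-i\\i&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
R=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Inner products are antilinear in the first slot, and analytic means real analytic. Squares and square roots of vectors in $\R^2$ refer to the identification $\bk=\kappa_1+i\kappa_2$. Statement numbers in \cite{CW} refer to the arXiv version.

\section{Square lattice media and their quadratic degeneracies}
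\label{sec:square}

Let $L^2_{\bm k}$ be the space of locally square integrable $f$ with $f(\bx+{\bm v})=e^{i{\bm k}\cdot{\bm v}}f(\bx)$ for ${\bm v}\in\Z^2$, normed on the unit cell. Let $H^2_{\bm k}$ be the corresponding Sobolev space. The operators below are self-adjoint on $L^2_{\bm k}$, with domain $H^2_{\bm k}$ and compact resolvent. Their eigenvalues, as functions of ${\bm k}$, are the {\it bands}. The maps
\[
\cR f(\bx)=f(R^\T\bx),\qquad \Sigma_1f(\bx)=f(\sigma_1\bx),\qquad \PC f(\bx)=\overline{f(-\bx)}
\]
preserve $L^2_\bM$. The first two are unitary and the third is antiunitary.

A {\it square lattice potential} is a bounded, real, $\Z^2$-periodic function $V$ with $\cR V=\Sigma_1V=V$. It is even, since $R^2=-I$. Put $H=-\Delta+V$. As in \cite{KMOW,CW}, we consider an energy $E_S$ with the following properties.
\begin{itemize}
\item[Q1.] $E_S$ is a double eigenvalue of $H$ on $L^2_\bM$.
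\item[Q2.] It is simple on $\ker(\cR-i)$, with normalized eigenstate $\Phi_1$.
\item[Q3.] It is simple on $\ker(\cR+i)$, with eigenstate $\Phi_2=\PC\Phi_1$.
\item[Q4.] It is not an eigenvalue on $\ker(\cR-1)$ or $\ker(\cR+1)$.
\end{itemize}
Since $\Sigma_1\cR=\cR^{-1}\Sigma_1$, we have $\Sigma_1\Phi_1=c\,\Phi_2$ with $|c|=1$. Multiplying $\Phi_1$ by $e^{i\theta}$ multiplies $c$ by $e^{2i\theta}$, so we may and do assume
\begin{equation}\label{eq:phase}
\Sigma_1\Phi_1=\Phi_2 .
\end{equation}
Let $\cG$ vanish on $\Phi_1,\Phi_2$ and invert $H-E_S$ on their orthogonal complement. Define
\begin{equation}\label{eq:ab}
\begin{aligned}
\alpha_0&=4\ip{\partial_1\Phi_1}{\cG\partial_1\Phi_1},&
\alpha_1&=4\ip{\partial_1\Phi_1}{\cG\partial_2\Phi_2},&
\alpha_2&=4i\ip{\partial_1\Phi_1}{\cG\partial_1\Phi_2},\\
\beta_0&=\ip{\Phi_1}{\Delta\Phi_1},&
\beta_1&=2\ip{\Phi_1}{\partial_1\partial_2\Phi_2},&
\beta_2&=i\ip{\Phi_1}{(\partial_1^2-\partial_2^2)\Phi_2}.
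\end{aligned}
\end{equation}
These numbers are real by Proposition~\ref{prop:taylor}. We call $(E_S,\bM)$ a {\it quadratic band degeneracy} if, in addition,
\begin{itemize}
\item[Q5.] $\alpha_1\neq0$ and $\alpha_2\neq0$.
\end{itemize}

\section{Deformed media and Dirac points}
\label{sec:deform}

For an invertible real $2\times2$ matrix $T$, write
\[
A=(T^\T T)^{-1}=(1-\tau_0)I-\tau_1\sigma_1-\tau_3\sigma_3,\qquad \bt=[\tau_1,\tau_3]^\T .
\]
The substitution $\bx\mapsto T\bx$ turns the deformed operator $-\Delta+V\circ T^{-1}$, at quasimomentum $(T^\T)^{-1}{\bm k}$, into
\[
H^{\tau_0,\bt}=-\nabla\cdot A\nabla+V=H+\tau_0\Delta+2\tau_1\partial_1\partial_2+\tau_3(\partial_1^2-\partial_2^2)
\]
on $L^2_{\bm k}$. It therefore suffices to study $H^{\tau_0,\bt}$.

We call $(E_D,\bD)$ a {\it Dirac point} of this operator if the following hold.
\begin{itemize}
\item[D1.] $E_D$ is a double eigenvalue on $L^2_\bD$.
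\item[D2.] The eigenspace contains a unit vector $\Psi_+$ with $\PC\Psi_+=\Psi_+$.
\item[D3.] It contains a unit vector $\Psi_-\perp\Psi_+$ with $\PC\Psi_-=-\Psi_-$.
\item[D4.] The vectors $\bg_1,\bg_2\in\R^2$ defined in \eqref{eq:gamma} are linearly independent.
\end{itemize}
Conditions D2 and D3 say that $\Phi^\bD_{1,2}=(\Psi_+\pm\Psi_-)/\sqrt2$ is an orthonormal basis with $\Phi_2^\bD=\PC\Phi_1^\bD$. In this basis,
\begin{equation}\label{eq:gamma}
\bg_0=\ip{\Phi_1^\bD}{-2iA\nabla\Phi_1^\bD},\qquad
\bg_1-i\bg_2=\ip{\Phi_1^\bD}{-2iA\nabla\Phi_2^\bD}.
\end{equation}
For the points that we construct, we also prove that the two bands have the form
\begin{equation}\label{eq:cone}
E_\pm(\bD+\bq)=E_D+\bg_0\cdot\bq+Q_2(\bq)\pm\sqrt{(\bg_1\cdot\bq)^2+(\bg_2\cdot\bq)^2+Q_3(\bq)}
\end{equation}
for small $\bq$, with $Q_n$ analytic and $O(|\bq|^n)$. By D4, this is a tilted elliptical cone.

\begin{remark}
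Condition D4 is stronger than its counterpart in \cite{CW}, which asks only that $\bg_1$ and $\bg_2$ be nonzero. Conditions D2 and D3 are phrased there as simplicity in the $\pm1$ eigenspaces of $\PC$. As these are only real subspaces, we have stated the property that is verified and used there.
\end{remark}

\section{Main results}
\label{sec:results}

Throughout, $(E_S,\bM)$ satisfies Q1--Q4. We abbreviate
\[
p=(\bk,\tau_0,\bt)\in\R^5,\qquad \lambda=|\bk|^2+|\tau_0|+|\bt| .
\]

\subsection{Dispersion surfaces of the deformed operator}

\begin{theorem}[Local band structure; {\cite[Theorem 6.3]{CW}}]\label{thm:surf}
For small $p$, the operator $H^{\tau_0,\bt}$ on $L^2_{\bM+\bk}$ has exactly two eigenvalues near $E_S$, counted with multiplicity, namely
\[
E_\pm=E_S+\beta_0\tau_0+(1-\alpha_0)|\bk|^2+Q_4(p)\pm\sqrt{(\beta_1\tau_1-\alpha_1\bk\cdot\sigma_1\bk)^2+(\beta_2\tau_3-\alpha_2\bk\cdot\sigma_3\bk)^2+Q_6(p)} .
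\]
The functions $Q_4=O(\lambda^2)$ and $Q_6=O(\lambda^3)$ are analytic in $p$ and even in $\bk$. When $\bt={\bm0}$, they are invariant under $\bk\mapsto R\bk$ and $\bk\mapsto\sigma_1\bk$.
\end{theorem}

\subsection{Splitting into Dirac points}

From now on assume Q5. Write $\bt=s\hat\bt$, where $\hat\bt=[\cos\varphi,\sin\varphi]^\T$, and set
\[
\zeta(\varphi)=\frac{\beta_2}{\alpha_2}\sin\varphi+i\,\frac{\beta_1}{\alpha_1}\cos\varphi,\qquad
\bk^{(0)}(\varphi)=\sqrt{\zeta(\varphi)}\quad\text{(principal root)}.
\]

\begin{theorem}[Splitting; {\cite[Theorem 6.5]{CW}}]\label{thm:split}
Let $(E_S,\bM)$ satisfy Q1--Q5.
\begin{enumerate}
\item {\rm(Pure dilation.)} There is an analytic function $E_M(\tau_0)=E_S+\beta_0\tau_0+O(\tau_0^2)$ such that, for small $\tau_0$, the pair $(E_M(\tau_0),\bM)$ satisfies Q1--Q5 for $H^{\tau_0,{\bm0}}$. The two bands still touch quadratically there.

\item {\rm(Anisotropic deformation.)} Let $K$ be a compact set of angles on which $\zeta\neq0$; if $\beta_1\beta_2\neq0$, it may be the whole circle. There exist $\delta>0$ and, for each $\varphi\in K$, analytic functions of $(\tau_0,s)\in(-\delta,\delta)^2$,
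\begin{align}
\bxi(\tau_0,s;\varphi)&=\bk^{(0)}(\varphi)+O(|\tau_0|+|s|),\label{eq:xi}\\
E_D(\tau_0,s;\varphi)&=E_S+\beta_0\tau_0+(1-\alpha_0)|\bk^{(0)}(\varphi)|^2s+O(\tau_0^2+s^2),\label{eq:ED}
\end{align}
such that for $0<s<\delta$ the pairs
\[
(E_D,\bD^\pm),\qquad \bD^\pm=\bM\pm\sqrt s\,\bxi,
\]
are two distinct Dirac points of $H^{\tau_0,s\hat\bt}$, at which \eqref{eq:cone} holds. Their cone parameters satisfy $\bg^-_\ell=-\bg^+_\ell$ and
\begin{equation}\label{eq:gamma-exp}
(\bg_0^+,\bg_1^+,\bg_2^+)=2\sqrt s\,\Big[\big((1-\alpha_0)\bk^{(0)},\,-\alpha_1\sigma_1\bk^{(0)},\,-\alpha_2\sigma_3\bk^{(0)}\big)+O(|\tau_0|+s)\Big].
\end{equation}
All bounds are uniform in $\varphi\in K$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{CW}]\label{rmk:compare}
Hypothesis Q6 of \cite{CW} asks that $\beta_1\ne0$ or $\beta_2\neq0$. If both are nonzero, part 2 covers every direction, with one $\delta$. If exactly one is nonzero, it covers every direction except the two zeros of $\zeta$. The argument of \cite[Section 9.2.2]{CW} also requires $\zeta(\varphi)\neq0$, and at a zero of $\zeta$ the conclusion can be false (Appendix~\ref{apx}). Theorem~\ref{thm:count} describes what does happen in those directions.

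On three smaller points we follow the proofs in \cite{CW} rather than the displayed statement. The constants \eqref{eq:ab} are normalized as in Corollary D.2 and the proof of Proposition E.1 there. The factor $|\bk^{(0)}|$ in \eqref{eq:ED} is squared. Finally, the function which is analytic at $s=0$ is $\bxi$, and not $\sqrt s\,\bxi$.
\end{remark}

\subsection{Deformations which preserve a reflection}

\begin{corollary}[{\cite[Theorems 6.6 and 6.7]{CW}}]\label{cor:lines}
In part 2 of Theorem~\ref{thm:split}:
\begin{enumerate}
\item If $\tau_3=0$, then $\sigma_1\bxi={\rm sgn}(\alpha_1\beta_1\tau_1)\,\bxi$. Thus $\bD^\pm$ lie on a diagonal through $\bM$, and $|\bk^{(0)}|^2=|\beta_1/\alpha_1|$.
\item If $\tau_1=0$, then $\sigma_3\bxi={\rm sgn}(\alpha_2\beta_2\tau_3)\,\bxi$. Thus $\bD^\pm$ lie on a coordinate line through $\bM$, and $|\bk^{(0)}|^2=|\beta_2/\alpha_2|$.
\end{enumerate}
\end{corollary}

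\subsection{Counting the degeneracies}

The last result makes no assumption on $\beta_1$, $\beta_2$ or $\varphi$.

\begin{theorem}[One quadratic degeneracy or two Dirac points]\label{thm:count}
Assume Q1--Q5. There are $r,C>0$ such that, for every sufficiently small $(\tau_0,\bt)$, some $z_*\in\C$ with $|z_*|<r^2$ satisfies
\begin{equation}\label{eq:gap}
C^{-1}|\bk^2-z_*|\le E_+(\bM+\bk)-E_-(\bM+\bk)\le C|\bk^2-z_*|,\qquad |\bk|\le r .
\end{equation}
If the eigenvalue at $\bM$ remains double, then $z_*=0$, and in this disk the bands meet only over $\bM$, quadratically. Otherwise they meet exactly over $\bM\pm\sqrt{z_*}$, in two Dirac points.
\end{theorem}

\section{Set-up for the proofs: an exact $2\times2$ Hamiltonian}
\label{sec:setup}

Multiplication by $e^{i\bk\cdot\bx}$ identifies $H^{\tau_0,\bt}-E_S$ on $L^2_{\bM+\bk}$ with
\[
L(p)=-(\nabla+i\bk)\cdot A(\nabla+i\bk)+V-E_S\quad\text{on }L^2_\bM .
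\]
This is a polynomial in $p$ with values in the bounded operators $H^2_\bM\to L^2_\bM$.

\subsection{The frame and its symmetries}

Choose $\rho>0$ so that $0$ is the only eigenvalue of $L(0)$ in $[-\rho,\rho]$. For small $p$, a Neumann series shows that
\[
P(p)=\frac1{2\pi i}\oint_{|z|=\rho}(z-L(p))^{-1}\,dz\;:\;L^2_\bM\to H^2_\bM
\]
is analytic in $p$. It is the spectral projection of $L(p)$ for $(-\rho,\rho)$, and it has rank two by continuity. Define $J:\C^2\to L^2_\bM$ by $Je_j=\Phi_j$. The matrix $J^*P(p)J$ is close to $I$, so
\begin{equation}\label{eq:frame}
U=PJ\,(J^*PJ)^{-1/2},\qquad h=U^*LU
\end{equation}
are analytic near $p=0$, with $U(0)=J$ and $h(0)=0$. Since $U^*U=I$ and $U$ has the same range as $P$,
\begin{equation}\label{eq:LU}
L(p)U(p)=U(p)h(p).
\end{equation}
Hence the eigenvalues of the Hermitian matrix $h(p)$ are exactly those of $L(p)$ in $(-\rho,\rho)$.

Each symmetry $S$ in the following table satisfies $SL(p)=L(p')S$ and $SJ=JS_0$:
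\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
S&p'&S_0\\\hline
\PC&p&a\mapsto\sigma_1\bar a\\
\cR&(R\bk,\tau_0,-\bt)&i\sigma_3\\
\Sigma_1&(\sigma_1\bk,\tau_0,[\tau_1,-\tau_3]^\T)&\sigma_1
\end{array}
\]
Indeed, $\PC$ anticommutes with $\nabla+i\bk$. For $g=R$ or $\sigma_1$, the map $f\mapsto f(g^\T\cdot)$ changes $(\bk,A)$ into $(g\bk,gAg^\T)$ by the chain rule. The last column restates Q2, Q3 and \eqref{eq:phase}.

\begin{proposition}[Symmetries]\label{prop:sym}
For each row of the table, $SU(p)=U(p')S_0$. Moreover $h=h_0I+h_1\sigma_1+h_2\sigma_2$, where the $h_\ell$ are real, analytic, and satisfy
\begin{align}
(h_0,h_1,h_2)(R\bk,\tau_0,-\bt)&=(h_0,-h_1,-h_2)(p),\label{eq:rot}\\
(h_0,h_1,h_2)(\sigma_1\bk,\tau_0,[\tau_1,-\tau_3]^\T)&=(h_0,h_1,-h_2)(p).\label{eq:refl}
\end{align}
In particular, $h$ is even in $\bk$, and $h_1=h_2=0$ when $\bk=\bt={\bm0}$.
\end{proposition}

\begin{proof}
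Being unitary or antiunitary, $S$ satisfies $SP(p)=P(p')S$ and $J^*S=S_0J^*$. So $S_0$ conjugates $J^*P(p)J$ into $J^*P(p')J$, and does the same to their inverse square roots. By \eqref{eq:frame}, $SU(p)=U(p')S_0$ and $h(p')=S_0h(p)S_0^{-1}$.

Conjugation by the three maps $S_0$ multiplies $(\sigma_1,\sigma_2,\sigma_3)$ by the signs $(+,+,-)$, $(-,-,+)$ and $(+,-,-)$, respectively. The first removes the $\sigma_3$ component of $h$, and the others give \eqref{eq:rot} and \eqref{eq:refl}. Applying \eqref{eq:rot} twice gives evenness, and applying it at $\bk=\bt={\bm0}$ gives the last claim.
\end{proof}

\subsection{The leading terms}

Assign weight one to $\kappa_1,\kappa_2$ and weight two to $\tau_0,\tau_1,\tau_3$.

\begin{proposition}[Taylor expansion]\label{prop:taylor}
Up to terms of weight at least four, whose sum is $O(\lambda^2)$,
\begin{equation}\label{eq:taylor}
h_0=\beta_0\tau_0+(1-\alpha_0)|\bk|^2,\qquad
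h_1=\beta_1\tau_1-2\alpha_1\kappa_1\kappa_2,\qquad
h_2=\beta_2\tau_3-\alpha_2(\kappa_1^2-\kappa_2^2).
\end{equation}
\end{proposition}

\begin{proof}
By evenness, $h$ has no terms of odd weight. The polynomials of weight two are spanned by the three pairs
\[
\{\tau_0,\ |\bk|^2\},\qquad\{\tau_1,\ \kappa_1\kappa_2\},\qquad\{\tau_3,\ \kappa_1^2-\kappa_2^2\}.
\]
Under the substitutions in \eqref{eq:rot} and \eqref{eq:refl}, these pairs acquire the signs $(+,+)$, $(-,+)$ and $(-,-)$, as do $h_0$, $h_1$ and $h_2$. So \eqref{eq:taylor} holds with some real constants.

To identify them, let a superscript denote the part of a given weight. Then
\[
L^{(1)}=-2i\bk\cdot\nabla,\qquad L^{(2)}=|\bk|^2+\tau_0\Delta+2\tau_1\partial_1\partial_2+\tau_3(\partial_1^2-\partial_2^2).
\]
In weight one, \eqref{eq:LU} reads $L(0)U^{(1)}+L^{(1)}J=0$. Since $J^*L(0)=0$, this shows that $J^*L^{(1)}J=0$, and that $U^{(1)}+\cG L^{(1)}J$ takes values in the range of $J$. In weight two, applying $J^*$ to \eqref{eq:LU} gives $h^{(2)}=J^*L^{(2)}J+J^*L^{(1)}U^{(1)}$. Therefore
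\[
h^{(2)}_{jk}=\ip{\Phi_j}{L^{(2)}\Phi_k}-4\ip{\bk\cdot\nabla\Phi_j}{\cG\,\bk\cdot\nabla\Phi_k}.
\]
Comparing coefficients in $h_{11}=h_0$ and $h_{12}=h_1-ih_2$ gives the constants \eqref{eq:ab}. For $\alpha_1$ we use $\ip{\partial_2\Phi_1}{\cG\partial_1\Phi_2}=\ip{\partial_1\Phi_1}{\cG\partial_2\Phi_2}$, which follows on applying $\PC$ in both slots.
\end{proof}

\subsection{Dirac points as nondegenerate zeros}

\begin{lemma}\label{lem:dirac}
Suppose that $h_1(p)=h_2(p)=0$. Then $(E_D,\bD)=(E_S+h_0(p),\bM+\bk)$ satisfies D1--D3 and \eqref{eq:cone}, with $\bg_\ell=\nabla_\bk h_\ell(p)$. Hence it is a Dirac point if $\partial(h_1,h_2)/\partial\bk$ is invertible at $p$.
\end{lemma}

\begin{proof}
We have $LU=h_0U$ at $p$, so $\Phi_j^\bD=e^{i\bk\cdot\bx}U(p)e_j$, $j=1,2$, is an orthonormal basis of the eigenspace. By Proposition~\ref{prop:sym}, $\PC\Phi_1^\bD=\Phi_2^\bD$. This gives D1--D3. Differentiating $h=U^*LU$ at $p$, in any direction, gives
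\begin{equation}\label{eq:HF}
\partial h=U^*(\partial L)U+h_0\,\partial(U^*U)=U^*(\partial L)U .
\end{equation}
Since $\nabla_\bk L=-2iA(\nabla+i\bk)$, we get $\nabla_\bk h_{jk}=\ip{\Phi_j^\bD}{-2iA\nabla\Phi_k^\bD}$. By \eqref{eq:gamma}, this says that $\bg_\ell=\nabla_\bk h_\ell$. Finally, the eigenvalues of $h$ give
\begin{equation}\label{eq:bands}
E_\pm=E_S+h_0\pm\sqrt{h_1^2+h_2^2}
\end{equation}
on a whole neighborhood of the origin in $\R^5$. Taylor expansion of $h_0$ and $h_1^2+h_2^2$ about $\bk$ yields \eqref{eq:cone}.
\end{proof}

\section{Local band structure; Proof of Theorem~\ref{thm:surf}}
\label{sec:pf-surf}

Insert \eqref{eq:taylor} into \eqref{eq:bands}. Let $Q_4$ be $h_0$ minus its part of weight two, and let $Q_6$ be $h_1^2+h_2^2$ minus its part of weight four. They are analytic, and are $O(\lambda^2)$ and $O(\lambda^3)$ respectively. Their symmetries follow from \eqref{eq:rot} and \eqref{eq:refl}. \qed

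\section{Splitting into Dirac points; Proof of Theorem~\ref{thm:split}}
\label{sec:pf-split}

\subsection{Pure dilations}

At $p=({\bm0},\tau_0,{\bm0})$ we have $h_1=h_2=0$. Thus $E_M=E_S+h_0(p)$ is a double eigenvalue, analytic in $\tau_0$, and its expansion is given by \eqref{eq:taylor}. This $p$ is fixed by all three symmetries. By Proposition~\ref{prop:sym}, the eigenstates $U(p)e_1,U(p)e_2$ therefore transform exactly as $\Phi_1,\Phi_2$ do, which gives Q1--Q4 and \eqref{eq:phase}.

These eigenstates are continuous in $\tau_0$ with values in $H^2_\bM$. The reduced resolvent $(L-h_0+P)^{-1}(1-P)$, which takes the place of $\cG$, is norm continuous. So $\alpha_1$ and $\alpha_2$ vary continuously, and Q5 persists. Since $H^{\tau_0,{\bm0}}=(1-\tau_0)\big(-\Delta+V/(1-\tau_0)\big)$, Theorem~\ref{thm:surf} for the potential $V/(1-\tau_0)$ shows that the contact is quadratic.

\subsection{Anisotropic deformations}

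For $s>0$ define
\[
F(\bxi;\tau_0,s,\varphi)=s^{-1}\,(h_1,h_2)(\sqrt s\,\bxi,\tau_0,s\hat\bt).
\]
By Proposition~\ref{prop:sym}, every monomial $\bk^a\tau_0^m\bt^b$ in the Taylor series of $h_1$ or $h_2$ has $|a|$ even and $|a|+|b|>0$. Its contribution to $F$ thus carries the nonnegative integer power $s^{|a|/2+|b|-1}$. Hence, for $\bxi$ in any bounded set, $F$ extends analytically to all small $(\tau_0,s)$, of either sign. By \eqref{eq:taylor},
\[
F(\bxi;0,0,\varphi)=\big(\beta_1\cos\varphi-2\alpha_1\xi_1\xi_2,\ \ \beta_2\sin\varphi-\alpha_2(\xi_1^2-\xi_2^2)\big).
\]
This vanishes exactly when $\bxi^2=\zeta(\varphi)$, that is, at $\bxi=\pm\bk^{(0)}(\varphi)$. There its Jacobian determinant is
\[
-4\alpha_1\alpha_2|\bxi|^2=-4\alpha_1\alpha_2|\zeta(\varphi)|\neq0 .
\]
The analytic implicit function theorem gives a solution $\bxi(\tau_0,s;\varphi)\neq{\bm0}$ of $F=0$ satisfying \eqref{eq:xi}. It is the only solution in a small disk about $\bk^{(0)}$, and $\partial F/\partial\bxi$ is invertible along it. The function $F$ is analytic in $\varphi$ too, and the pairs $(\pm\bk^{(0)}(\varphi),\varphi)$ with $\varphi\in K$ form a compact set. So $\delta$ and the bounds can be chosen independently of $\varphi\in K$.

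Now let $s>0$. At $\bk=\sqrt s\,\bxi$ we have $h_1=h_2=0$, and
\[
\frac{\partial(h_1,h_2)}{\partial\bk}=\sqrt s\;\frac{\partial F}{\partial\bxi}
\]
is invertible. By Lemma~\ref{lem:dirac}, there is a Dirac point over $\bD^+$, with energy
\[
E_D=E_S+h_0(\sqrt s\,\bxi,\tau_0,s\hat\bt).
\]
As $h$ is even in $\bk$, there is one over $\bD^-$ with the same energy and with $\bg_\ell^-=-\bg_\ell^+$. Evenness also shows that $E_D$ is analytic in $(\tau_0,s)$. The expansion \eqref{eq:ED} follows from \eqref{eq:taylor} and \eqref{eq:xi}. So does \eqref{eq:gamma-exp}, since $\bg_\ell=\nabla_\bk h_\ell$ and the remainder in \eqref{eq:taylor} has $\bk$-gradient $O(|\bk|\lambda)$. This proves Theorem~\ref{thm:split}. \qed

\subsection{Reflections; Proof of Corollary~\ref{cor:lines}}

Let $\tau_3=0$ and $\chi={\rm sgn}(\alpha_1\beta_1\tau_1)$. By \eqref{eq:refl} and evenness, the reflection $\chi\sigma_1$ preserves the zero set of $F(\,\cdot\,;\tau_0,s,\varphi)$. It fixes $\bk^{(0)}$, because $\zeta=i\chi|\beta_1/\alpha_1|$. By local uniqueness, it fixes $\bxi$.

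Let $\tau_1=0$ and $\chi={\rm sgn}(\alpha_2\beta_2\tau_3)$. Since $R\sigma_1=\sigma_3$, composing \eqref{eq:rot} and \eqref{eq:refl} gives
\begin{equation}\label{eq:refl3}
(h_1,h_2)(\sigma_3\bk,\tau_0,[-\tau_1,\tau_3]^\T)=(-h_1,h_2)(p).
\end{equation}
Now $\zeta=\chi|\beta_2/\alpha_2|$, and the same argument applies to $\chi\sigma_3$. \qed

\section{Counting the degeneracies; Proof of Theorem~\ref{thm:count}}
\label{sec:pf-count}

The idea is that the equation for a degeneracy is a contraction in the variable $z=\bk^2$. Suppressing $(\tau_0,\bt)$, write
\[
f(\bk)=-\frac{h_2}{\alpha_2}-i\,\frac{h_1}{\alpha_1}=\bk^2+g(\bk).
\]
By \eqref{eq:bands}, $|f|$ is comparable to $E_+-E_-$. The function $g$ is even, and by \eqref{eq:taylor} it vanishes at $p=0$ together with its Hessian in $\bk$. So for a small fixed $r$ and all sufficiently small $(\tau_0,\bt)$,
\[
|g({\bm0})|<r^2/2,\qquad |D^2g(\bk)[a,b]|\le|a||b|\quad\text{for }|\bk|\le r,\ a,b\in\R^2 .
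\]
Given $\bk,\bk'$ in this disk, put $a=(\bk+\bk')/2$ and $b=(\bk-\bk')/2$. The parallelogram with vertices $\pm\bk,\pm\bk'$ lies in the disk. By evenness,
\[
2\big(g(\bk)-g(\bk')\big)=g(a+b)-g(a-b)-g(-a+b)+g(-a-b)=\int_{-1}^1\!\int_{-1}^1D^2g(xa+yb)[a,b]\,dx\,dy .
\]
The right side is bounded by $4|a||b|=|\bk^2-\bk'^2|$. Thus $G(z)=g(\sqrt z)$ is well defined and $\frac12$-Lipschitz on $|z|\le r^2$, and $|G|<r^2$ there. Let $z_*$ be the fixed point of the contraction $-G$. Then $f(\bk)=\bk^2-z_*+G(\bk^2)-G(z_*)$, so
\[
\tfrac12|\bk^2-z_*|\le|f(\bk)|\le\tfrac32|\bk^2-z_*| .
\]
This proves \eqref{eq:gap}, and shows that $z_*=0$ exactly when the eigenvalue at $\bM$ is double. If $z_*\ne0$ and $\bk_*=\pm\sqrt{z_*}$, then $|f(\bk_*+\bq)|\ge\frac12|\bq|\,|2\bk_*+\bq|$ for small $\bq$. So $Df(\bk_*)$ is invertible, and Lemma~\ref{lem:dirac} applies. \qed

\appendix
\section{An exceptional direction in which splitting fails}
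\label{apx}

This appendix justifies Remark~\ref{rmk:compare} and is used nowhere else.

\begin{proposition}
There is a smooth square lattice potential satisfying Q1--Q5, with $\beta_1\neq0=\beta_2$, and there are arbitrarily small $(\tau_0,\bt)$ with $\tau_1=0<\tau_3$, such that the only degeneracy of $H^{\tau_0,\bt}$ near $(E_S,\bM)$ is a quadratic contact over $\bM$.
\end{proposition}

\begin{proof}
For small real $a,b$, consider
\[
V_{a,b}=2a(\cos2\pi x_1+\cos2\pi x_2)+4b\cos2\pi x_1\cos2\pi x_2 .
\]

{\it Step 1: Conditions Q1--Q5.} Split $L^2_\bM$ into four classes by parity in $x_1$ and $x_2$. At $a=b=0$ the eigenvalue $2\pi^2$ is simple in each class, with eigenstates
\[
u_+=2\cos\pi x_1\cos\pi x_2,\quad u_-=2\sin\pi x_1\sin\pi x_2,\quad u=2\cos\pi x_1\sin\pi x_2,\quad v=\Sigma_1u .
\]
These continue analytically in $(a,b)$ as real normalized eigenstates. The states $u,v$ share an eigenvalue $E_S=2\pi^2-b+O(a^2+b^2)$. The states $u_\pm$ have eigenvalues $E_S+d_\pm$, where $d_\pm=2(b\pm a)+O(a^2+b^2)$. If $d_+d_-\neq0$, then Q1--Q4 and \eqref{eq:phase} hold with $\Phi_1=e^{-i\pi/4}(u-iv)/\sqrt2$, and \eqref{eq:ab} becomes
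\begin{align*}
\alpha_1&=2\ip{\partial_1u}{\cG\partial_2v}+2\ip{\partial_2u}{\cG\partial_1v},&\beta_1&=-2\ip{\partial_1u}{\partial_2v},\\
\alpha_2&=2\ip{\partial_1u}{\cG\partial_1u}-2\ip{\partial_2u}{\cG\partial_2u},&\beta_2&=\|\partial_2u\|^2-\|\partial_1u\|^2 .
\end{align*}
At $a=b=0$ we have $\partial_1u=\partial_2v=-\pi u_-$ and $\partial_2u=\partial_1v=\pi u_+$. Hence $\beta_1=-2\pi^2+o(1)$. On the class of $u_\pm$, the operator $\cG$ is $d_\pm^{-1}\ip{u_\pm}{\cdot\,}u_\pm$ plus an analytic operator. So $d_+d_-\alpha_1$ and $d_+d_-\alpha_2$ extend analytically to $a=b=0$, with
\[
d_+d_-\alpha_1=8\pi^2b+O(a^2+b^2),\qquad d_+d_-\alpha_2=8\pi^2a+O(a^2+b^2).
\]
For $b=0$ and $a\neq0$, separation of variables shows that the two bands coincide along $\kappa_1=\kappa_2$, so $\alpha_1=0$ by Theorem~\ref{thm:surf}. Hence $d_+d_-\alpha_1=b\,(8\pi^2+o(1))$. It follows that Q1--Q5 hold, with $\beta_1\ne0$, whenever $a>0$ is small and $b/a^2$ lies in a fixed compact subset of $(0,\infty)$.

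{\it Step 2: A sign change of $\beta_2$.} In this regime, expand $u=\sum c_{mn}e_{mn}$, where $e_{mn}=2\cos m\pi x_1\sin n\pi x_2$ and $m,n\geq1$ are odd. By first-order perturbation theory, $c_{11}=1+O(a^2)$ and $c_{13},c_{31}=O(a)$, while the sum of the remaining terms is $O(a^2)$ in $H^2_\bM$. Pairing the eigenvalue equation with $e_{31}$ and $e_{13}$ gives
\[
(8\pi^2-a)c_{31}+a-b=O(a^3),\qquad(8\pi^2+a)c_{13}+a+b=O(a^3).
\]
Therefore
\[
\beta_2=8\pi^2(c_{13}^2-c_{31}^2)+O(a^4)=\frac{ab}{2\pi^2}-\frac{a^3}{16\pi^4}+O(a^4).
\]
Fix a small $a>0$ and $b=a^2/(8\pi^2)$. For the potentials $tV_{a,b}$ with $\frac12\le t\le2$, we get
\[
\beta_2(t)=\frac{a^3(t^2-t^3)}{16\pi^4}+O(a^4).
\]
This analytic function of $t$ has opposite signs at the endpoints, so it changes sign at some isolated zero $t_*$. Take $V=t_*V_{a,b}$.

{\it Step 3: Failure of splitting.} The eigenstates of $H^{\tau_0,{\bm0}}$ are those of $-\Delta+V/(1-\tau_0)$. By \eqref{eq:HF},
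\[
\partial_{\tau_3}h_2({\bm0},\tau_0,{\bm0})=\beta_2\big(t_*/(1-\tau_0)\big),
\]
while $h_2({\bm0},\tau_0,{\bm0})=0$. Given a small $\varepsilon>0$, the values $h_2({\bm0},\pm\varepsilon,[0,\tau_3]^\T)$ thus have opposite signs for all sufficiently small $\tau_3>0$. For each such $\tau_3$, there is then some $|\tau_0|<\varepsilon$ at which $h_2({\bm0},\tau_0,[0,\tau_3]^\T)=0$. By \eqref{eq:refl3}, $h_1$ vanishes there too. The eigenvalue at $\bM$ is therefore double, and Theorem~\ref{thm:count} gives the conclusion.
\end{proof}

\end{document}
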